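\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\en}[1]{\interleave #1\interleave}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}
\title[Lowest-degree robust schemes on simplicial grids]{Lowest-degree robust finite element schemes for elliptic singular perturbation problems on arbitrary simplicial grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that piecewise quadratic polynomials solve the fourth-order elliptic singular perturbation problem robustly on every shape-regular simplicial grid in every dimension, with no penalty and no change of the variational form. The finite element space consists of all piecewise quadratics whose values and gradients are continuous in the mean across each face. Its cubic counterpart does the same for sixth-order problems on every shape-regular triangulation. Neither degree can be lowered.

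The conditions defining these spaces are overdetermined. We solve them by an explicit correction that acts on one face at a time, and obtain local bases and optimal interpolation operators. Uniformly in the parameters, the schemes converge at first order for regular solutions, and at order one half for all $L^2$ data on any Lipschitz polytope. We also show that the analogous planar spaces of degree six or more can be trivial.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz polytope, and let $f\in L^2(\Omega)$. Our principal subject is the problem
\begin{equation}\label{eq:four}
\left\{\begin{array}{rl}
\varepsilon^2\Delta^2u-\Delta u=f&\text{in }\Omega,\\
u=\partial_\nn u=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
with $0<\varepsilon\le1$. We also treat its sixth-order counterparts. A scheme is called robust if its error bounds do not deteriorate as $\varepsilon\to0$. Piecewise linear functions have zero broken Hessian, so the degree of a finite element space for \eqref{eq:four} is at least two.

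On simplices the classical quadratic element is that of Morley \cite{Morley,WX06}, and it diverges in the second-order limit \cite{NTW}. Two remedies have been developed. One keeps the variational form and raises the degree. It includes the quartic element of Nilssen, Tai and Winther \cite{NTW} and many later elements, such as \cite{CZS,GLN,TW}. The other changes the form, by interpolating in the second-order term \cite{CH25,WM,WXH}, by adding penalties \cite{BN,WHTZ}, or by passing to a mixed method \cite{HT}. The situation is similar for sixth-order problems in the plane. The minimal elements of Wang and Xu \cite{WX13} do not reach this case, and the elements of \cite{LW,WuXu} contain quartic polynomials. The robust element in \cite{WuXu} has degree seven, while the recent method \cite{CH26} combines a macroelement with a modified form.

Zeng, Zhang and Zhang \cite{ZZZ} showed that neither remedy is needed on planar rectangular grids, where the quadratic reduced rectangular Morley (RRM) element is robust for \eqref{eq:four}. That space has since been used for variable coefficients \cite{DZZZ} and extended to boxes of any dimension for the biharmonic equation \cite{MXZ}. These constructions depend on the tensor-product structure. We have found no robust quadratic scheme with the plain variational form on general triangles or tetrahedra in the literature.

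In this paper we give such a scheme on all shape-regular simplicial grids in all dimensions. The space is
\[
\Big\{v\text{ piecewise quadratic}:\ \int_F\jump{v}=0,\ \int_F\jump{\nabla v}=0\ \text{ for every face }F\Big\}.
\]
Its cubic analogue, in which the Hessian is also continuous in the mean, is robust for sixth-order problems on all shape-regular triangulations. For \eqref{eq:four}, the error in the energy norm satisfies
\begin{equation}\label{eq:intro}
\en{u-u_h}\lesssim
\begin{cases}
h\,\big(|u|_2+\varepsilon|u|_3+\|f\|_0\big)&\text{if }u\in H^3(\Omega),\\
(\varepsilon h+h^2)|u|_3+\varepsilon h\min\{\varepsilon,h\}\|\Delta^2u\|_0&\text{if }u\in H^3(\Omega)\text{ and }n=2,\\
h^{1/2}\|f\|_0&\text{always}.
\end{cases}
\end{equation}
Corresponding bounds hold for the cubic scheme. For the RRM element, the second-order bound in \cite{ZZZ} requires a uniform grid, and the half-order bounds in \cite{NTW,ZZZ} require a convex domain. Neither restriction is needed here. In the plane each of our spaces has about three unknowns per vertex, against four for the Morley element and seven for the element of \cite{NTW}. The price is that the basis functions extend over one more layer of cells.

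The consistency of these spaces is built into their definition. The difficulty is to show that they approximate. A quadratic has $(n+1)(n+2)/2$ coefficients but enters $(n+1)^2$ face conditions, and a planar cubic has $10$ coefficients but enters $18$. Our main observation is that the conditions nevertheless decouple. There is a polynomial in a single barycentric coordinate that is invisible to the conditions on all faces of a cell but one. Two such polynomials, one on each side of a face, remove the two troublesome jumps on that face, and the $2\times2$ system for their coefficients is never singular.

In the plane, our quadratic space is a subspace of the Fortin--Soulie space \cite{FS}, and our cubic space is a subspace of Zhang's space $B_h^3$ for the biharmonic equation \cite{Zhang}. The cubic polynomial used in our correction occurs, in another form, among the edge basis functions of $B_h^3$ computed in \cite{XJZ}. Defining a lowest-degree space by continuity conditions rather than by a Ciarlet triple follows \cite{Zhang,ZZZ}.

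Section~\ref{sec:pre} introduces the spaces and proves their consistency. Section~\ref{sec:space} constructs the correction, the local bases and the interpolation operator. Section~\ref{sec:conv} contains the error estimates. The appendix shows that the approach cannot be continued to all orders and lists the cases left open. No computations are reported or used.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We write $\|\cdot\|_{s,D}$ and $|\cdot|_{s,D}$ for Sobolev norms and seminorms, omitting $D=\Omega$. The tensor of all derivatives of order $j$ is $\nabla^j$. On derivatives and seminorms, a subscript $h$ means that they are taken cell by cell.

Let $\mathcal G_h$ be a conforming, shape-regular simplicial grid of $\Omega$. It need not be quasi-uniform. The function $\hh$ equals $h_K=\operatorname{diam}K$ on a cell $K$, and $h=\max h_K$. The constants in $\lesssim$ depend only on $\Omega$, the polynomial degree and the shape regularity.

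A \emph{face} is a subsimplex of codimension one, and a \emph{ridge} is one of codimension two. Thus a ridge is a vertex if $n=2$, and then its mean value $\fint$ is a point value. A subsimplex is \emph{interior} if it is not contained in $\partial\Omega$. The sets of interior faces, ridges and vertices are $\mathcal F_h^i$, $\mathcal R_h^i$ and $\mathcal N_h^i$. The set of cells having no boundary face is $\mathcal K_h^i$. We denote by $\lambda_z$ the hat function of a vertex $z$, by $\lambda_{K,F}$ the barycentric coordinate of $K$ that vanishes on $F$, and by $\one_K$ the indicator function of $K$.

For a subsimplex $S$, possibly a cell, let $\omega_S$ be the union of the cells containing $S$. Since $\Omega$ is Lipschitz, these cells are connected through faces containing $S$. Their number is bounded and their diameters are comparable; $h_S$ denotes any one of these diameters. Let $\Delta_K$ be the union of the patches $\omega_z$ over the vertices of $K$ and of its face neighbours. We freely use the trace, inverse, Friedrichs and Bramble--Hilbert inequalities on such patches \cite{Ciarlet,DS}, and the equivalence of norms of a polynomial on neighbouring cells.

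Let $\mathbb P_m$ be the space of piecewise polynomials of degree at most $m$. If $F=K^+\cap K^-$, the unit normal $\nn$ points into $K^+$, and $\jump{v}=\jump{v}_F$ is the polynomial $v|_{K^+}-v|_{K^-}$. On a boundary face, $K^+$ is the adjacent cell and $v|_{K^-}=0$.

\subsection{Model problem and nonconforming finite element approximation}
Let $\varepsilon_1,\dots,\varepsilon_m\ge0$ with $\varepsilon_m>0$ and $\max_j\varepsilon_j=1$. Set
\[
a_h(u,v)=\sum_{j=1}^m\varepsilon_j^2(\nabla_h^ju,\nabla_h^jv),\qquad \en{v}=a_h(v,v)^{1/2}.
\]
The weak form of $\sum_j\varepsilon_j^2(-\Delta)^ju=f$ is to find $u\in H_0^m(\Omega)$ with
\begin{equation}\label{eq:model}
a_h(u,v)=(f,v)\qquad\forall v\in H_0^m(\Omega).
\end{equation}
Problem \eqref{eq:four} is the case $m=2$, $\varepsilon_1=1$, $\varepsilon_2=\varepsilon$. Given $W_h\subset\mathbb P_m$, the discrete problem is to find $u_h\in W_h$ with
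\begin{equation}\label{eq:scheme}
a_h(u_h,v)=(f,v)\qquad\forall v\in W_h.
\end{equation}

\subsection{Spaces with mean continuity}

\begin{definition}
For a polynomial $p$ and a face $F$, let $D_Fp=\big(\fint_F\nabla^ip\big)_{0\le i<m}$. Define
\[
V_{h0}=\big\{v\in\mathbb P_m:\ D_F\jump{v}=0\text{ for all interior and boundary faces }F\big\}.
\]
\end{definition}

The next two lemmas hold for all $m$ and $n$. They follow the usual method of comparing a nonconforming function with a conforming one; see \cite{Brenner,Gudi}.

\begin{lemma}\label{lem:E}
There is a linear map $E_h:V_{h0}\to C_0^\infty(\Omega)$ such that, for $v\in V_{h0}$ and $0\le i\le j\le m$,
\begin{equation}\label{eq:E}
|v-E_hv|_{i,K}\lesssim h_K^{j-i}|v|_{j,h,\Delta_K},\qquad
\|\nabla^i\jump{v}\|_{0,F}\lesssim h_F^{j-i-1/2}|v|_{j,h,\omega_F}.
\end{equation}
In particular $\|v\|_0\lesssim|v|_{m,h}$, so \eqref{eq:scheme} is uniquely solvable for every subspace $W_h\subset V_{h0}$.
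\end{lemma}

\begin{proof}
Each partial derivative of $\jump{v}_F$ of order less than $m$ has zero mean on $F$, so it vanishes at some point of $F$. On a ball $B\supset F$ of diameter comparable to $h_F$, the mean value theorem therefore gives
\begin{equation}\label{eq:jump}
\|\nabla^i\jump{v}_F\|_{L^\infty(B)}\lesssim h_F^{j-i}\|\nabla^j\jump{v}_F\|_{L^\infty(B)}\lesssim h_F^{j-i-n/2}|v|_{j,h,\omega_F}.
\end{equation}
This proves the second estimate.

The sets $G_z=\{\lambda_z\ge1/(n+1)\}$ cover $\overline\Omega$. Distances inside a Lipschitz domain are comparable to Euclidean distances, so $G_z$ has distance $\gtrsim h_z$ from $\{\lambda_z=0\}$. Normalizing smooth cut-off functions of the $G_z$ gives a smooth partition of unity $\{\theta_z\}$ on $\overline\Omega$ with $\operatorname{supp}\theta_z\subset\{\lambda_z>0\}$ and $|\nabla^i\theta_z|\lesssim h_z^{-i}$ for $i\le m$.

For an interior vertex $z$, let $v_z$ be the polynomial piece of $v$ on a fixed cell containing $z$. For a boundary vertex let $v_z=0$. Put $E_hv=\sum_z\theta_zv_z\in C_0^\infty(\Omega)$. On $K$ we have $v-E_hv=\sum_{z\in K}\theta_z(v|_K-v_z)$. Each $v|_K-v_z$ is a signed sum of boundedly many jumps across faces containing $z$. The first estimate now follows from \eqref{eq:jump} and the Leibniz rule. Finally, $\|v\|_0\lesssim\|v-E_hv\|_0+|E_hv|_m\lesssim|v|_{m,h}$.
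\end{proof}

\begin{lemma}\label{lem:cons}
Let $1\le j\le m$, and let $\sigma$ be a tensor field of order $j$ with entries in $H^1(\Omega)$. Then
\[
|(\sigma,\nabla_h^j(v-E_hv))|\lesssim\|\hh\nabla\sigma\|_0\,|v|_{j,h}\qquad\forall v\in V_{h0}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\nabla_h^{j-1}(v-E_hv)$. Its jump on $F$ is $\nabla^{j-1}\jump{v}$, which has zero mean. Integration by parts gives
\[
(\sigma,\nabla_h\eta)=-(\operatorname{div}\sigma,\eta)-\sum_F\int_F\Big(\sigma-\fint_F\sigma\Big)\nn:\nabla^{j-1}\jump{v}.
\]
Apply \eqref{eq:E} with $i=j-1$ and the bound $\|\sigma-\fint_F\sigma\|_{0,F}\lesssim h_F^{1/2}|\sigma|_{1,K^+}$.
\end{proof}

\section{Quadratic and cubic spaces on simplicial grids}\label{sec:space}

In this section and the next we assume one of the two cases
\[
\textup{(Q)}\quad m=2,\ n\ge2;\qquad\qquad\textup{(C)}\quad m=3,\ n=2.
\]

\subsection{Correction of jumps, one face at a time}
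Let $\kappa=1/(n^2(n+1))$, and define
\[
g(t)=\Big(t-\frac1n\Big)^2-(n-1)\kappa\quad\text{in case (Q)},\qquad
g(t)=t^3-\frac32t^2+\frac12t\quad\text{in case (C)}.
\]
For $n=2$ these are the Bernoulli polynomials of degrees two and three. At $t=0$,
\begin{equation}\label{eq:g0}
\text{(Q): }\ g(0)=2\kappa,\ \ g'(0)=-\tfrac2n;\qquad
\text{(C): }\ g(0)=0,\ \ g'(0)=\tfrac12,\ \ g''(0)=-3.
\end{equation}

\begin{lemma}\label{lem:g}
If $F$ and $F'$ are different faces of $K$, then $D_{F'}\,g(\lambda_{K,F})=0$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{K,F}$. Since $\nabla^ig(\lambda)=g^{(i)}(\lambda)(\nabla\lambda)^{\otimes i}$, we need $\fint_{F'}g^{(i)}(\lambda)=0$ for $i<m$. The restriction of $\lambda$ to $F'$ is a barycentric coordinate of $F'$. Two different barycentric coordinates $\lambda,\mu$ of a simplex with $n$ vertices satisfy $\fint\lambda=1/n$ and $\fint\lambda^2=2\fint\lambda\mu=2/(n(n+1))$. Hence
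\begin{equation}\label{eq:mom}
\fint_{F'}\Big(\lambda-\frac1n\Big)=0,\qquad
\fint_{F'}\Big(\lambda-\frac1n\Big)^2=(n-1)\kappa,\qquad
\fint_{F'}\Big(\lambda-\frac1n\Big)\Big(\mu-\frac1n\Big)=-\kappa.
\end{equation}
This proves case (Q). In case (C), $\int_0^1g=\int_0^1g'=\int_0^1g''=0$.
\end{proof}

We now release two of the conditions on each interior face.

\begin{definition}
The space $X_{h0}$ consists of all $w\in\mathbb P_m$ with the following properties. On each boundary face, $D_F\jump{w}=0$. On each interior face, all entries of $D_F\jump{w}$ in normal and tangential coordinates vanish, except possibly $\fint_F\partial_\nn^{m-2}\jump{w}$ and $\fint_F\partial_\nn^{m-1}\jump{w}$.
\end{definition}

In case (Q), the only condition on an interior face is thus $\fint_F\nabla_F\jump{w}=0$, where $\nabla_F$ is the tangential gradient. In case (C), the means of $\jump w$, $\partial_{\mathbf t}\jump w$, $\partial_{\mathbf t}^2\jump w$ and $\partial_{\mathbf t}\partial_\nn\jump w$ must vanish, where $\mathbf t$ is the tangent.

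For $F=K^+\cap K^-\in\mathcal F_h^i$, let $d^\pm$ be the height of $K^\pm$ over $F$. Set
\[
\psi_F^\pm=(\pm d^\pm)^{m-2}g(\lambda_{K^\pm,F})\one_{K^\pm},\qquad
Z_h=\operatorname{span}\{\psi_F^\pm:F\in\mathcal F_h^i\}.
\]
For $w\in X_{h0}$ define
\begin{equation}\label{eq:R}
Rw=w-\sum_{F\in\mathcal F_h^i}\big(b_F^+\psi_F^++b_F^-\psi_F^-\big),\qquad
b_F^\pm=\frac{d^+d^-B_F\pm d^\pm A_F}{d^++d^-},
\end{equation}
where
\[
A_F=\frac1{g^{(m-2)}(0)}\fint_F\partial_\nn^{m-2}\jump{w},\qquad
B_F=\frac1{g^{(m-1)}(0)}\fint_F\partial_\nn^{m-1}\jump{w}.
\]

\begin{proposition}\label{prop:R}
The map $R$ is a projection of $X_{h0}$ onto $V_{h0}$ with kernel $Z_h$, and
\begin{equation}\label{eq:Rb}
\|w-Rw\|_{0,K}\lesssim\sum_{F\in\mathcal F_h^i,\ F\subset K}\|\jump{w}_F\|_{0,K}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:g}, $D_{F'}\jump{\psi_F^\pm}=0$ for every face $F'\ne F$. On $F$, every derivative of $\psi_F^\pm$ involving a tangential direction vanishes. In case (C) the value on $F$ vanishes too, by \eqref{eq:g0}. Thus $Z_h\subset X_{h0}$.

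Since $\partial_\nn\lambda_{K^\pm,F}=\pm1/d^\pm$, the function $\psi=b^+\psi_F^++b^-\psi_F^-$ satisfies
\[
\fint_F\partial_\nn^{m-2}\jump{\psi}=g^{(m-2)}(0)\,(b^+-b^-),\qquad
\fint_F\partial_\nn^{m-1}\jump{\psi}=g^{(m-1)}(0)\Big(\frac{b^+}{d^+}+\frac{b^-}{d^-}\Big).
\]
The system $b^+-b^-=A_F$, $b^+/d^++b^-/d^-=B_F$ has determinant $1/d^++1/d^->0$, and its solution is the one in \eqref{eq:R}. So $w-Rw$ is the unique element of $Z_h$ with the same mean jumps as $w$. This proves the first assertion.

For $F\subset K$, scaling gives $|b_F^\pm|\lesssim|A_F|+h_F|B_F|\lesssim h_F^{2-m-n/2}\|\jump{w}_F\|_{0,K}$ and $\|\psi_F^\pm\|_0\lesssim h_F^{m-2+n/2}$. These imply \eqref{eq:Rb}.
\end{proof}

\subsection{Local basis functions}
It remains to find enough local functions in $X_{h0}$.

\subsubsection*{The quadratic case}
Let $K$ have barycentric coordinates $\lambda_0,\dots,\lambda_n$ and faces $F_i=\{\lambda_i=0\}$. For the ridge $e=F_i\cap F_j$, put
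\[
\phi_{K,e}=\phi_{ij}=\Big(\lambda_i-\frac1n\Big)\Big(\lambda_j-\frac1n\Big)+\kappa.
\]

\begin{lemma}\label{lem:loc}
Every $p\in P_2(K)$ has a unique representation
\[
p=\sum_{i<j}a_{ij}\phi_{ij}+\frac12\sum_ia_{ii}\,g(\lambda_i)
\]
with a symmetric matrix $(a_{ij})$, and
\begin{equation}\label{eq:row}
\fint_{F_l}p=\kappa\sum_{j=0}^na_{lj},\qquad
\fint_{F_l}\nabla p=-\frac1n\sum_{j=0}^na_{lj}\nabla\lambda_j.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $D_{F_l}p=0$ if and only if $a_{lj}=0$ for all $j$;
\item[(b)] the constant $p=1$ has $a_{ij}=n^2$ for all $i,j$;
\item[(c)] there is a linear functional $\beta_K$ such that $a_{ij}=n(n-1)\fint_{F_i\cap F_j}p+n^2\beta_K(p)$ for all $i\ne j$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:mom}, $D_{F_l}\phi_{ij}=0$ if $l\notin\{i,j\}$, while $\fint_{F_i}\phi_{ij}=\kappa$ and $\fint_{F_i}\nabla\phi_{ij}=-\frac1n\nabla\lambda_j$. Together with Lemma~\ref{lem:g} and \eqref{eq:g0}, this gives \eqref{eq:row} for every $p$ of the stated form.

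The only linear relation among the $\nabla\lambda_j$ is $\sum_j\nabla\lambda_j=0$. So \eqref{eq:row} shows that $D_{F_l}p$ determines the $l$-th row, which gives (a). In particular the $(n+1)(n+2)/2$ functions in the representation are independent, and hence form a basis of $P_2(K)$. Item (b) follows from \eqref{eq:row} and $(n+1)\kappa n^2=1$.

The divergence theorem on $F_l$ gives
\[
\fint_{F_l}\nabla_{F_l}p=-(n-1)\sum_{j\ne l}\Big(\fint_{F_l\cap F_j}p\Big)\nabla_{F_l}\lambda_j.
\]
Compare this with the tangential part of \eqref{eq:row}. It follows that $a_{lj}-n(n-1)\fint_{F_l\cap F_j}p$ does not depend on $j\ne l$. By symmetry it does not depend on $l$ either, which is (c).
\end{proof}

We call $a_{ij}$, $i\ne j$, the \emph{ridge coefficient} of $p$ at $e=F_i\cap F_j$. For $e\in\mathcal R_h^i$ let
\[
\phi_e=\sum_{K\supset e}\phi_{K,e}\one_K.
\]
On faces not containing $e$, we have $D_F\jump{\phi_e}=0$. A face $F\supset e$ is interior, and $\fint_F\nabla_F\phi_e$ equals $-\frac1n\nabla_F\lambda_z$ from both sides, where $z$ is the vertex of $F$ opposite to $e$. Hence $\phi_e\in X_{h0}$. Also $\one_K\in X_{h0}$ for $K\in\mathcal K_h^i$.

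\subsubsection*{The cubic case}
For a vertex $z$ and $(\xi,\zeta)\in\R\times\R^2$, let
\[
\phi_z(\xi,\zeta)=\lambda_z^2\big(\xi(3-2\lambda_z)+\zeta\cdot(x-z)\big).
\]
This is a continuous piecewise cubic. On each cell containing $z$, it has value $\xi$ and gradient $\zeta$ at $z$, and zero value and gradient on the opposite edge. Its gradient is thus single-valued at all vertices, so $\fint_F\partial_{\mathbf t}\partial_\nn\jump{\phi_z}=0$. Consequently it meets the conditions of $X_{h0}$ on interior edges.

On an edge $F$ opposite to $z$, with midpoint $x_F$, the mean of its Hessian is $2\big(3\xi+\zeta\cdot(x_F-z)\big)\nabla\lambda_z\otimes\nabla\lambda_z$. So for $z\in\mathcal N_h^i$ we have $\phi_z(\xi,\zeta)\in X_{h0}$ if and only if $(\xi,\zeta)$ lies in
\[
\mathcal A_z=\big\{(\xi,\zeta):\ 3\xi+\zeta\cdot(x_F-z)=0\text{ for each boundary edge $F$ opposite to }z\big\}.
\]
Away from the boundary, $\mathcal A_z=\R^3$.

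\begin{theorem}\label{thm:basis}
The following functions belong to $V_{h0}$ and are linearly independent:
\begin{itemize}
\item[(Q)] $R\phi_e$ for $e\in\mathcal R_h^i$, and $R\one_K$ for $K\in\mathcal K_h^i$;
\item[(C)] $R\phi_z(\xi,\zeta)$ for $z\in\mathcal N_h^i$, with $(\xi,\zeta)$ running through a basis of $\mathcal A_z$.
\end{itemize}
Each is supported on $\omega_e$, $K$ or $\omega_z$, respectively, together with the face neighbours of those cells. Denote their span by $V_{h0}^{\rm loc}$. If $\R^n\setminus\overline\Omega$ is connected, then $V_{h0}^{\rm loc}=V_{h0}$.
\end{theorem}

The last assertion rests on a discrete Poincar\'e lemma.

\begin{lemma}\label{lem:pot}
Suppose that $K_\infty=\R^n\setminus\overline\Omega$ is connected, and regard it as an extra cell. Let numbers $x_{K,e}$ be given for all cells $K$ and ridges $e$ of $K$, with $x_{K_\infty,e}=0$. Assume that, for every face $F$, the difference $\gamma_F=x_{K^+,e}-x_{K^-,e}$ is the same for all ridges $e\subset F$. Then $x_{K,e}=\alpha_e+\beta_K$ for some numbers $\alpha_e$ and $\beta_K$, with $\alpha_e=0$ on boundary ridges.
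\end{lemma}

\begin{proof}
Along a closed polygonal path in general position, add up the $\gamma_F$ of the faces crossed, with the sign given by the direction of crossing. For a small loop around a ridge the sum telescopes to zero. Any loop can be contracted in $\R^n$ by a homotopy that avoids the subsimplices of codimension three and crosses ridges finitely often. So the sum is always zero.

Hence there are numbers $\beta_K$ with $\beta_{K_\infty}=0$ and $\beta_{K^+}-\beta_{K^-}=\gamma_F$. Then $x_{K,e}-\beta_K$ has the same value $\alpha_e$ for all cells around $e$. This value is zero if $K_\infty$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Membership and supports follow from Proposition~\ref{prop:R} and \eqref{eq:R}.

\emph{Case} (Q). Let $w=\sum\alpha_e\phi_e+\sum\beta_K\one_K$, with $\alpha_e=0$ for $e\notin\mathcal R_h^i$ and $\beta_K=0$ for $K\notin\mathcal K_h^i$. By Lemma~\ref{lem:loc}(b), its ridge coefficients are $\alpha_e+n^2\beta_K$. If $Rw=0$, then $w\in Z_h$ and all ridge coefficients vanish. Starting from a cell with a boundary face and moving across faces, we find that all $\alpha_e$ and $\beta_K$ vanish.

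Now let $v\in V_{h0}$ and let the exterior be connected. By the tangential part of \eqref{eq:row} and Lemma~\ref{lem:loc}(a), the ridge coefficients of $v$ satisfy the hypothesis of Lemma~\ref{lem:pot}. We may therefore write them as $\alpha_e+n^2\beta_K$. If $K$ has a boundary face, its ridge coefficients on that face vanish, so $\beta_K=0$. With $w$ as above, $v-w$ has no ridge coefficients and is a combination of the functions $g(\lambda_{K,F})\one_K$. Boundary faces do not occur in this combination, by Lemma~\ref{lem:loc}(a). Thus $v-w\in Z_h$ and $v=Rw$.

\emph{Case} (C). Since $g(0)=g(1)=0$ and $g'(0)=g'(1)$, each $g(\lambda_i)$ vanishes at the vertices of $K$ and has the same gradient at all three. The cubics with these two properties form a space of dimension three, by Hermite interpolation. The $g(\lambda_i)$ are independent by Lemma~\ref{lem:g} and \eqref{eq:g0}, so they span it. In particular, if $w=\sum_{z\in\mathcal N_h^i}\phi_z(\xi_z,\zeta_z)$ lies in $Z_h$, then all $\xi_z$ vanish and all $\zeta_z$ equal the boundary value zero. This proves independence.

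Let $v\in V_{h0}$ and let the exterior be connected. On an edge parametrized by $t\in[0,1]$, the jump $\jump v$ is a cubic whose derivatives of orders $0$, $1$ and $2$ have zero mean. It is therefore a multiple of $g(t)$. So $v$ has single-valued vertex values $\xi_z$, which vanish on $\partial\Omega$. Also $\nabla\jump v$ takes the same value at both ends of each edge. Lemma~\ref{lem:pot}, applied to each component, gives $\nabla(v|_K)(z)=\zeta_z+\beta_K$ with $\zeta_z=0$ on $\partial\Omega$.

Put $w=\sum_{z\in\mathcal N_h^i}\phi_z(\xi_z,\zeta_z)$. By the above, $v-w=\sum c_{K,F}\,g(\lambda_{K,F})\one_K$ for some numbers $c_{K,F}$. On a boundary edge $F\subset K$ we have $\nabla w=0$ and $\fint_F\nabla v=0$, which force $c_{K,F}=0$. Thus $v-w\in Z_h$ and $w\in X_{h0}$. It follows that $(\xi_z,\zeta_z)\in\mathcal A_z$ and $v=Rw$.
\end{proof}

\subsection{Interpolation operator}
For a subsimplex $S$, let $\Gamma_S$ be the set of boundary faces of the cells in $\omega_S$, and let
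\[
\mathcal P_S=\{p\in P_m:\ \nabla^ip=0\text{ on }F\text{ for all }F\in\Gamma_S\text{ and }i<m\}.
\]
Given $u\in L^2(\Omega)$, let $p_S$ be its $L^2(\omega_S)$ projection onto $\mathcal P_S$. If $S\subset\partial\Omega$, then $p_S$ and $\nabla p_S$ vanish on $S$.

\begin{definition}
Define $\Pi_{h0}:L^2(\Omega)\to V_{h0}^{\rm loc}$ by
\begin{align*}
\text{(Q)}\qquad\Pi_{h0}u&=n(n-1)\sum_{e\in\mathcal R_h^i}\Big(\fint_ep_e\Big)R\phi_e+\sum_{K\in\mathcal K_h^i}\beta_K(p_K)\,R\one_K,\\
\text{(C)}\qquad\Pi_{h0}u&=\sum_{z\in\mathcal N_h^i}R\phi_z\big(p_z(z),\nabla p_z(z)\big).
\end{align*}
\end{definition}

The data in (C) are admissible. Indeed, if a boundary edge $F$ is opposite to $z$ in $K$, then $p_z=c\lambda_{K,F}^3$. Hence $p_z(z)=c$ and $\nabla p_z(z)\cdot(x_F-z)=-3c$.

\begin{theorem}\label{thm:approx}
Let $0\le i\le s\le m+1$ be integers, and let $u\in H_0^m(\Omega)\cap H^s(\Omega)$. Then
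\[
|u-\Pi_{h0}u|_{i,K}\lesssim h_K^{s-i}|u|_{s,\Delta_K}\qquad\forall K\in\mathcal G_h.
\]
\end{theorem}

We first estimate the local polynomials.

\begin{lemma}\label{lem:pS}
Under the same assumptions, $|u-p_S|_{i,\omega_S}\lesssim h_S^{s-i}|u|_{s,\omega_S}$ for every subsimplex $S$.
\end{lemma}

\begin{proof}
By the inverse inequality and the definition of $p_S$, it suffices to find one $p\in\mathcal P_S$ that satisfies these bounds for all $i\le s$. If $\Gamma_S=\varnothing$, use the Bramble--Hilbert lemma. If $\Gamma_S\ne\varnothing$ and $s\le m$, take $p=0$ and use the Friedrichs inequality.

Let $\Gamma_S\ne\varnothing$ and $s=m+1$. Put $\delta=h_S^{m+1}|u|_{m+1,\omega_S}$, and choose $q\in P_m$ with $|u-q|_{i,\omega_S}\lesssim h_S^{-i}\delta$ for $i\le m+1$. For $F\in\Gamma_S$ and $i<m$, the trace inequality gives
\[
\|\nabla^iq\|_{0,F}=\|\nabla^i(q-u)\|_{0,F}\lesssim h_S^{-i-1/2}\delta.
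\]
Let $\ell_F$ be the signed distance to the hyperplane of $F$. Expanding $q$ in powers of $\ell_F$, we obtain a constant $c_F$ with $\|q-c_F\ell_F^m\|_{0,\omega_S}\lesssim\delta$. If all faces in $\Gamma_S$ lie in one hyperplane, take $p=c_F\ell_F^m$.

Otherwise choose $F,F'\in\Gamma_S$ in different hyperplanes. Then $|c_F\ell_F^m-c_{F'}\ell_{F'}^m|\lesssim h_S^{-n/2}\delta$ on $\omega_S$. Since $\partial\Omega$ lies in finitely many hyperplanes, some point of $F'$ has $|\ell_F|\gtrsim h_S$. Evaluation there gives $|c_F|h_S^m\lesssim h_S^{-n/2}\delta$. Hence $\|q\|_{0,\omega_S}\lesssim\delta$, and we take $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Define $w\in\mathbb P_m$ by
\[
w|_K=p_K+\begin{cases}
\displaystyle n(n-1)\sum_{e\subset K}\Big(\fint_e(p_e-p_K)\Big)\phi_{K,e}&\text{in case (Q)},\\[3mm]
\displaystyle\sum_{z\in K}\phi_z\big((p_z-p_K)(z),\nabla(p_z-p_K)(z)\big)&\text{in case (C)}.
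\end{cases}
\]
Let $w_0\in X_{h0}$ be the sum that defines $\Pi_{h0}u$, with $R$ omitted. We claim that $w-w_0\in Z_h$.

In case (Q), Lemma~\ref{lem:loc}(c) shows that the ridge coefficients of $w$ are $n(n-1)\fint_ep_e+n^2\beta_K(p_K)$. The first term is zero on boundary ridges. If $K$ has a boundary face $F_l$, then $p_K$ and its gradient vanish on $F_l$. By Lemma~\ref{lem:loc}(a) and (c), $\beta_K(p_K)=0$ and the coefficient $a_{ll}$ of $w|_K$ is zero, as is that of $w_0|_K$. So $w-w_0$ has no ridge coefficients and no diagonal coefficients belonging to boundary faces. This proves the claim.

In case (C), $(w-w_0)|_K$ vanishes together with its gradient at the vertices, so it equals $c_K\lambda_0\lambda_1\lambda_2$. If $K$ has a boundary edge, then $\nabla w$ and $\nabla w_0$ vanish on that edge, and $c_K=0$. Otherwise the identity $3\lambda_0\lambda_1\lambda_2=\sum_ig(\lambda_i)$ shows that $\lambda_0\lambda_1\lambda_2\one_K\in Z_h$. This proves the claim again.

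Consequently $w\in X_{h0}$ and $\Pi_{h0}u=Rw$. Put $\delta=h_K^s|u|_{s,\Delta_K}$, and let $T$ be $K$ or one of its face neighbours. Lemma~\ref{lem:pS} gives $\|p_S-p_T\|_{0,T}\lesssim\delta$ for every subsimplex $S\subset T$. By scaling, $\|w-p_T\|_{0,T}\lesssim\delta$. For $F=K\cap T$ and a vertex $z$ of $F$,
\[
\pm\jump{w}_F=(w|_K-p_K)+(p_K-p_z)+(p_z-p_T)+(p_T-w|_T),
\]
so $\|\jump w_F\|_{0,K}\lesssim\delta$. By \eqref{eq:Rb} we get $\|Rw-p_K\|_{0,K}\lesssim\delta$. The inverse inequality and Lemma~\ref{lem:pS} with $S=K$ finish the proof.
\end{proof}

\section{Robust optimal schemes for the model problems}\label{sec:conv}

Let $u$ solve \eqref{eq:model}, and let $u_h$ solve \eqref{eq:scheme} with $W_h=V_{h0}^{\rm loc}$ or $W_h=V_{h0}$. The first choice has an explicit local basis on every domain. All constants below are independent of $\varepsilon_1,\dots,\varepsilon_m$.

\begin{theorem}\label{thm:main}
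In cases \textup{(Q)} and \textup{(C)}, every $\tilde u\in H_0^m(\Omega)\cap H^{m+1}(\Omega)$ satisfies
\begin{equation}\label{eq:main}
\en{u-u_h}\lesssim\en{u-\tilde u}+\sum_{j=1}^m\varepsilon_j\|\hh\nabla^{j+1}\tilde u\|_0+\|\hh f\|_0.
\end{equation}
In particular, if $u\in H^{m+1}(\Omega)$, then
\[
\en{u-u_h}\lesssim h\Big(\sum_{j=1}^m\varepsilon_j|u|_{j+1}+\|f\|_0\Big).
\]
\end{theorem}

\begin{proof}
The second Strang lemma \cite{Ciarlet} gives
\begin{equation}\label{eq:strang}
\en{u-u_h}\lesssim\inf_{v\in W_h}\en{u-v}+\sup_{0\ne v\in W_h}\frac{|a_h(u,v)-(f,v)|}{\en v}.
\end{equation}
For the first term, take $v=\Pi_{h0}\tilde u$ and apply Theorem~\ref{thm:approx} with $i=j$ and $s=j+1$ for each $j$.

For the second term, let $r=v-E_hv$. Since $E_hv$ is a test function in \eqref{eq:model},
\[
a_h(u,v)-(f,v)=a_h(u-\tilde u,r)+a_h(\tilde u,r)-(f,r).
\]
By \eqref{eq:E} with $i=j$ we have $\en r\lesssim\en v$, which bounds the first summand. Lemma~\ref{lem:cons} with $\sigma=\nabla^j\tilde u$ gives
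\[
|a_h(\tilde u,r)|\lesssim\sum_j\varepsilon_j^2\|\hh\nabla^{j+1}\tilde u\|_0|v|_{j,h}\le\sum_j\varepsilon_j\|\hh\nabla^{j+1}\tilde u\|_0\en v.
\]
Finally, choose $j$ with $\varepsilon_j=1$. Then \eqref{eq:E} gives $|(f,r)|\lesssim\|\hh^jf\|_0|v|_{j,h}\lesssim\|\hh f\|_0\en v$.
\end{proof}

In the plane, one order is gained in the limit $\varepsilon\to0$, with no further assumption on the grid.

\begin{theorem}\label{thm:plane}
Let $n=2$ and $m\in\{2,3\}$. Consider $\varepsilon^2(-\Delta)^mu+(-\Delta)^{m-1}u=f$ with $0<\varepsilon\le1$. If $u\in H^{m+1}(\Omega)$, then $\Delta^mu\in L^2(\Omega)$ and
\[
\en{u-u_h}\lesssim(\varepsilon h+h^2)|u|_{m+1}+\varepsilon h^{m-1}\min\{\varepsilon,h\}\,\|\Delta^mu\|_0.
\]
\end{theorem}

\begin{proof}
Since $2m-2\le m+1$, we have $\Delta^{m-1}u\in L^2(\Omega)$, and the equation gives $\Delta^mu\in L^2(\Omega)$. By Theorem~\ref{thm:approx}, the first term in \eqref{eq:strang} is bounded by a multiple of $(\varepsilon h+h^2)|u|_{m+1}$. Write
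\[
a_h(u,v)-(f,v)=\varepsilon^2T_m(v)+T_{m-1}(v),\qquad T_j(v)=(\nabla^ju,\nabla_h^jv)-((-\Delta)^ju,v).
\]
As $T_m(E_hv)=0$, Lemmas~\ref{lem:E} and \ref{lem:cons} give
\[
|T_m(v)|\lesssim h|u|_{m+1}|v|_{m,h}+\|\Delta^mu\|_0\min\big\{h^m|v|_{m,h},\,h^{m-1}|v|_{m-1,h}\big\}.
\]
Integration by parts on each cell gives
\[
T_1(v)=-\sum_F\int_F\partial_\nn u\,\jump v\quad(m=2),\qquad
T_2(v)=-\sum_F\int_F\big(\partial_\nn\nabla u\cdot\nabla\jump v-\partial_\nn\Delta u\,\jump v\big)\quad(m=3).
\]
On an edge, each entry of $\nabla^{m-2}\jump v$ is a quadratic with zero mean and zero mean derivative. It is thus a multiple of the Legendre polynomial of degree two, and is orthogonal to linear functions. We may subtract a linear approximation from $\nabla^{m-1}u$, leaving a remainder whose $L^2(F)$ norm is $\lesssim h_F^{3/2}|u|_{m+1,K^+}$. For $m=3$ we may also subtract a constant from $\partial_\nn\Delta u$, leaving a remainder whose norm is $\lesssim h_F^{1/2}|u|_{4,K^+}$. With \eqref{eq:E} for $j=m-1$, this yields $|T_{m-1}(v)|\lesssim h^2|u|_{m+1}|v|_{m-1,h}$. Insert these bounds in \eqref{eq:strang}.
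\end{proof}

Boundary layers make the higher norms of $u$ large, and on a nonconvex domain $u$ need not lie in $H^{m+1}(\Omega)$ at all. The last theorem involves the data only.

\begin{theorem}\label{thm:uniform}
In cases \textup{(Q)} and \textup{(C)}, on every bounded Lipschitz polytope and for every $f\in L^2(\Omega)$,
\[
\en{u-u_h}\lesssim h^{1/2}\|f\|_0.
\]
\end{theorem}

\begin{proof}
We shall find $t_0>0$, depending only on $\Omega$, and for each $0<t\le t_0$ a function $\tilde u\in H_0^m(\Omega)\cap H^{m+1}(\Omega)$ such that
\begin{equation}\label{eq:reg}
\en{u-\tilde u}+t\sum_j\varepsilon_j|\tilde u|_{j+1}\lesssim t^{1/2}\|f\|_0.
\end{equation}
The theorem then follows from \eqref{eq:main} with $t=t_0h/\operatorname{diam}\Omega$. The argument adapts the variational difference quotients of Savar\'e \cite{Savare}.

Extend $u$ by zero to $\R^n$. By the Poincar\'e inequality and $\max_j\varepsilon_j=1$, we have $\|u\|_1\lesssim\en u\lesssim\|f\|_0$.

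There is a smooth, compactly supported vector field $X$ with $X\cdot\nu\ge c_0>0$ almost everywhere on $\partial\Omega$, where $\nu$ is the outer normal \cite[Lemma 1.5.1.9]{Grisvard}. Put $\delta=c_0/2$. For $|y|\le1$ define
\[
\Psi_y(x)=x+tX(x)+t\delta y,\qquad u_y=u\circ\Psi_y.
\]
If $t_0$ is small, $\Psi_y$ is a diffeomorphism of $\R^n$, and the direction of the segment from $x$ to $\Psi_y(x)$ points outward on all boundary faces near that segment. Hence $\Psi_y$ maps no exterior point into $\Omega$. So $u_y\in H^m(\R^n)$ vanishes outside $\Omega$, which means that $u_y\in H_0^m(\Omega)$.

The chain rule, a change of variables and the Poincar\'e inequality give
\[
|u_y|_j^2\le(1+Ct)|u|_j^2\quad(1\le j\le m),\qquad\|u_y-u\|_0\lesssim t|u|_1.
\]
Using \eqref{eq:model} with $v=u_y-u$, we obtain
\begin{equation}\label{eq:shift}
\en{u_y-u}^2=\en{u_y}^2-\en u^2-2(f,u_y-u)\lesssim t\|f\|_0^2.
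\end{equation}

Let $\rho$ be a mollifier supported in the unit ball, and set $\tilde u=\int\rho(y)u_y\,dy\in H_0^m(\Omega)$. Then \eqref{eq:shift} bounds $\en{u-\tilde u}$. Moreover $\tilde u(x)=U(x+tX(x))$, where $U(x)=\int\rho(y)u(x+t\delta y)\,dy$ is smooth. Since $\int\nabla\rho=0$,
\[
\nabla\tilde u=-\frac1{t\delta}(I+t\nabla X)^{\mathsf T}\int\nabla\rho(y)\,(u_y-u)\,dy.
\]
By the Leibniz rule and the Poincar\'e inequality, $t|\tilde u|_{j+1}\lesssim\int_{|y|\le1}|u_y-u|_j\,dy$. Multiplying by $\varepsilon_j$ and using \eqref{eq:shift} completes the proof of \eqref{eq:reg}.
\end{proof}

Theorems~\ref{thm:main}--\ref{thm:uniform} with $m=2$ give the three bounds in \eqref{eq:intro}.

\begin{remark}
For \eqref{eq:four} on quasi-uniform grids, the exponent $1/2$ cannot be improved for this scheme. On the unit cube let $u^0=\prod_i\sin\pi x_i$ and $f=-\Delta u^0$. Every $v\in V_{h0}$ has $\fint_F\nabla v=0$ on a boundary face $F\subset K$. The trace and inverse inequalities therefore give
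\[
h_K|F|\,\Big|\fint_F\nabla u^0\Big|^2\lesssim|u^0-v|_{1,K}^2+h_K^2|u^0|_{2,K}^2.
\]
Summation over the boundary faces shows that $|u^0-v|_{1,h}\gtrsim h^{1/2}$ for small $h$. On the other hand, $u\to u^0$ in $H^1(\Omega)$ as $\varepsilon\to0$.
\end{remark}

\appendix
\section{How far can the order be raised?}

The space $V_{h0}$ is defined and consistent for every $m$. For $n=1$ it is the space of splines of maximal smoothness, so one might expect it to approximate in general. It does not.

Call a planar grid \emph{three-directional} if it is part of the triangulation of the plane with vertices $\mathbb Z\tau_1+\mathbb Z\tau_2$ and edge vectors $\pm\tau_1,\pm\tau_2,\pm\tau_3$, where $\tau_1+\tau_2+\tau_3=0$. The proof below uses conformality conditions at the vertices, as in spline theory \cite{WangRH}.

\begin{proposition}
Let $n=2$ and $m\ge6$. On every three-directional grid, $V_{h0}=\{0\}$.
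\end{proposition}

\begin{proof}
Extend $v\in V_{h0}$ by zero to the infinite grid. For the edge from $z$ to $z+\tau$, let $J_{z,\tau}$ be the polynomial piece on its left minus the piece on its right. Let $H_{z,\tau}$ be the homogeneous part of degree $m$ of $J_{z,\tau}$. The polynomial $x\mapsto\int_0^1J_{z,\tau}(z+x+t\tau)\,dt$ vanishes to order $m$ at $x=0$, so it equals $H_{z,\tau}$. Inverting the operator $(e^{\partial_\tau}-1)/\partial_\tau$ gives
\[
J_{z,\tau}(z+x)=\sum_{l=0}^m\frac{\mathsf B_l}{l!}\,\partial_\tau^lH_{z,\tau}(x).
\]
Here $\mathsf B_l$ are the Bernoulli numbers, which are nonzero for $l=0,1,2,4$.

The six jumps around $z$ add up to zero, and $J_{z,-\tau}=-J_{z-\tau,\tau}$. Write $\partial_i=\partial_{\tau_i}$ and $H_i(z)=H_{z,\tau_i}$. Separating homogeneous parts, we obtain
\[
\sum_{i=1}^3\partial_i^l\big(H_i(z)-(-1)^lH_i(z-\tau_i)\big)=0,\qquad l=0,1,2,4.
\]
For $\xi\in\R^2$ put
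\[
G_i=(1-e^{-\mathrm i\xi\cdot\tau_i})\sum_ze^{-\mathrm i\xi\cdot z}H_i(z),\qquad c_i=\cot(\xi\cdot\tau_i/2).
\]
For almost every $\xi$, the $c_i$ are finite and $c_i\ne\pm c_j$ for $i\ne j$. For such $\xi$,
\begin{equation}\label{eq:symbol}
\sum_i\partial_i^lG_i=0\quad(l=0,2,4),\qquad\sum_ic_i\partial_iG_i=0.
\end{equation}
The first three equations imply $(\partial_i^2-\partial_j^2)(\partial_i^2-\partial_k^2)G_i=0$ whenever $\{i,j,k\}=\{1,2,3\}$.

The six vectors $\tau_i\mp\tau_j$, $i<j$, are pairwise nonparallel. Let $\eta_{ij}^\pm$ be a nonzero linear form vanishing on $\tau_i\mp\tau_j$. Since $m\ge6$, the $m$-th powers of these six forms are linearly independent, and so are their $(m-1)$-th powers. The fourth-order operator above maps the forms of degree $m$ onto those of degree $m-4$, so its kernel has dimension four. Hence $G_i$ is a combination of the $m$-th powers of the four linear forms whose index pair contains $i$.

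Fix $\eta=\eta_{ij}^\pm$, and let $a_i$ and $a_j$ be the coefficients of $\eta^m$ in $G_i$ and $G_j$. We have $\eta(\tau_i)=\pm\eta(\tau_j)\ne0$. The first and last equations in \eqref{eq:symbol} give $a_i+a_j=0$ and $c_ia_i\pm c_ja_j=0$. Therefore $a_i=a_j=0$.

Thus all $G_i$ vanish for almost every $\xi$, and so all $H_i(z)$ and all jumps vanish. Then $v$ is a single polynomial with compact support, that is, $v=0$.
\end{proof}

In the plane, therefore, the space of degree $m$ with mean continuity of order $m-1$ gives a robust scheme on all shape-regular grids for $m=2,3$, and fails on some grids for every $m\ge6$. We have not decided the cases $m=4,5$ in the plane, nor the cases $m\ge3$ in dimension $n\ge3$.

\end{document}
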